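\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Ladder epochs under the Spitzer condition]{Local limit theorems for ladder epochs under the Spitzer condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60G50; Secondary 60G40, 60E10.}

\begin{abstract}
Let $\tau^-$ be the first weak descending ladder epoch of a random walk $\{S_n\}$ with $\PP(S_n>0)\to\rho\in(0,1)$. With no assumption on moments or on attraction to a stable law, we prove that $\PP(\tau^-=n)\sim(1-\rho)\PP(\tau^->n)/n$. The only exception occurs when the steps lie on a shifted lattice and the ladder height has finite mean; an explicit oscillating factor then appears. This answers a question of Vatutin and Wachtel.
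\end{abstract}
\maketitle

\section{Introduction and main result}

Consider a random walk $S_0=0$, $S_n=X_1+\dots+X_n$, whose steps are independent copies of a real random variable $X$, and its ladder epochs
\[
\tau^-:=\min\{n\ge1:S_n\le0\},\qquad \tau^+:=\min\{n\ge1:S_n>0\}.
\]
Their tails are governed by the Spitzer condition
\begin{equation}\label{Spit}
\frac1n\sum_{k=1}^n\PP(S_k>0)\to\rho\in(0,1)\quad\text{as }n\to\infty,
\end{equation}
which, by a theorem of Doney \cite{Don95}, is equivalent to $\PP(S_n>0)\to\rho$. Indeed, by Rogozin \cite{Rog71} (see also \cite[Section 8.9]{BGT}), condition \eqref{Spit} is necessary and sufficient for each of the relations
\begin{equation}\label{tails}
\PP(\tau^->n)\sim\frac{l(n)}{n^{1-\rho}},\qquad
\PP(\tau^+>n)\sim\frac1{\Gamma(\rho)\Gamma(1-\rho)n^\rho l(n)}
\end{equation}
to hold with a slowly varying function $l$, and the same $l$ serves for both.

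Vatutin and Wachtel \cite{VW07,VW09} obtained local versions of \eqref{tails} for walks attracted to a stable law. In \cite[Section 5]{VW07} they observed that formal differencing of \eqref{tails} predicts the same answer under \eqref{Spit} alone, and they left this question open. The purpose of this paper is to settle it.

Following \cite{VW09}, call $X$ \emph{$(h,a)$-lattice}, where $0\le a<h$, if $\PP(X\in a+h\mathbb Z)=1$ and $h$ is the largest number for which such an $a$ exists. In this case $S_n$ lies in $\cZ_n:=na+h\mathbb Z$. Call $X$ \emph{non-lattice} if it is supported by no set $a+h\mathbb Z$. For a random interval $O$ of length $|O|$ put
\[
\theta_n(O):=
\begin{cases}
h\,\EE\,\#(\cZ_n\cap O)\big/\EE|O|,&\text{if $X$ is $(h,a)$-lattice and }\EE|O|<\infty,\\
1,&\text{otherwise}.
\end{cases}
\]
Our main result reads as follows.

\begin{theorem}\label{T1}
Assume \eqref{Spit} and let $\theta_n^-:=\theta_n((S_{\tau^-},0])$. Then, as $n\to\infty$,
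\begin{equation}\label{main}
\PP(\tau^-=n)=(1-\rho)\frac{l(n)}{n^{2-\rho}}\bigl(\theta_n^-+o(1)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{main1}
\PP(\tau^-=n)\sim(1-\rho)\frac{l(n)}{n^{2-\rho}}
\end{equation}
if and only if
\begin{equation}\label{aper}
X\text{ is non-lattice,\quad or\quad}X\text{ is $(h,0)$-lattice,\quad or\quad}\EE|S_{\tau^-}|=\infty .
\end{equation}
\end{theorem}

The hypothesis cannot be weakened. If $\tau^-$ is proper and \eqref{main1} holds with some $\rho\in(0,1)$, then summation gives the first relation in \eqref{tails}, and hence \eqref{Spit}. Thus \eqref{Spit} and \eqref{aper} together characterize the oscillating walks which satisfy \eqref{main1}.

The strict ladder epochs $\tau^+$ and $T^-:=\min\{n\ge1:S_n<0\}$ behave in the same way. Write $\Omega(z):=\exp\{\sum_{n\ge1}z^n\PP(S_n=0)/n\}$.

\begin{theorem}\label{T2}
Assume \eqref{Spit}. Then, as $n\to\infty$,
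\begin{align*}
\PP(T^-=n)&=\Omega(1)(1-\rho)\frac{l(n)}{n^{2-\rho}}\Bigl(\theta_n\bigl([S_{T^-},0)\bigr)+o(1)\Bigr),\\
\PP(\tau^+=n)&=\frac{\rho}{\Gamma(\rho)\Gamma(1-\rho)n^{1+\rho}l(n)}\Bigl(\theta_n\bigl((0,S_{\tau^+}]\bigr)+o(1)\Bigr).
\end{align*}
\end{theorem}

Most of the argument needs only the weaker condition
\begin{equation}\label{Bal}
0<\liminf_{n\to\infty}\PP(S_n>0)\le\limsup_{n\to\infty}\PP(S_n>0)<1 .
\end{equation}
The main point is that \eqref{Bal} by itself makes the law of $S_n$ an almost Lipschitz function of $\log n$, up to an error expressed through the concentration function $Q(\xi,r):=\sup_x\PP(x\le\xi\le x+r)$.

\begin{theorem}\label{T3}
Assume \eqref{Bal}. There is a constant $C$, depending on the law of $X$, such that for all $1\le j\le n$,
\begin{equation}\label{Kol}
\sup_x\bigl|\PP(S_{n+j}\le x)-\PP(S_n\le x)\bigr|\le C\,\frac jn\log^7\frac{en}{j}+C\,Q(S_n,1).
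\end{equation}
Furthermore, $\PP(\tau^\pm=n)\le C\,\PP(\tau^\pm>n)/n$ for all $n\ge1$.
\end{theorem}

Let us compare these statements with earlier work. For centered walks with finite variance, local theorems go back to Eppel \cite{Epp} and to Alili and Doney \cite{AD99}. The latter paper also covers $\tau^+$ for $(h,0)$-lattice walks with $\EE S_{\tau^+}<\infty$. Mogul'skii and Rogozin \cite{MR05} found the effect of a shifted lattice under a third moment assumption. For continuous symmetric $X$ the law of $\tau^\pm$ is explicit \cite[Section XII.7]{FE}. Borovkov \cite{Bor04} needs no domain of attraction, but requires $n^{1-\rho}(\PP(S_n>0)-\rho)$ to have a finite limit.

In \cite{VW07}, relation \eqref{main1} was obtained for walks attracted to a stable law of index $\alpha\ne1$, with an extra integral condition in the spectrally positive case. The result closest to ours is in \cite{VW09}. There the integral condition is removed, the symmetric Cauchy limit is admitted, and \eqref{aper} is identified as the criterion for \eqref{main1} among asymptotically stable walks. Doney \cite{Don12} extended this to passage over positive levels, again for asymptotically stable walks. Theorems \ref{T1} and \ref{T2} remove the assumption of stable attraction. Section \ref{Sdisc} gives examples, for every $\rho\in(0,1)$, in which that assumption fails.

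The proofs in \cite{VW07,VW09,Don12} rest on a local limit theorem for $S_n$ and on convergence to a meander. Neither is available under \eqref{Spit}, and we work instead with the differences $\PP(S_{n-j}>0)-\PP(S_n>0)$. Zaitsev's inequality for successive convolutions (\cite[Chapter V, Theorem 4.1]{AZ}; see also \cite{Zai}), applied to blocks of $j$ steps, gives a bound of order $(j/n)^{1/2}$. This order would suffice only for $\rho>1/2$. Bounds of order $1/n$ for successive convolutions are known for symmetric laws \cite[Chapter V]{AZ}. To reach \eqref{Kol} without symmetry we borrow two ideas from the theory of concentration functions. One is Hal\'asz's use of sumsets of level sets of a characteristic function \cite{Hal}. The other is Arak's principle that large concentration forces most steps into a small structured set \cite[Chapter II]{AZ}.

\section{Auxiliary results}

\subsection{Notation}

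Throughout this section only \eqref{Bal} is assumed. The letters $C,C_1,C_2$ stand for positive constants depending only on the law of $X$ and on functions that have been fixed; $C$ may change from line to line. We write $|A|$ for the Lebesgue measure of a set $A$. In the lattice case we rescale so that $h=1$.

By \eqref{Bal}, $X$ takes values of both signs. In particular $X$ is nondegenerate, so $\PP(S_n=0)\le Cn^{-1/2}$ by \cite[Theorem III.9]{Pet}. Hence there is $\delta\in(0,1/2)$ such that
\begin{equation}\label{delta}
\PP(S_n>0)\ge\delta,\qquad\PP(S_n<0)\ge\delta\qquad\text{for all }n\ge1.
\end{equation}

To treat $\tau^-$ and $T^-$ together, let $I$ be either $(0,\infty)$ or $[0,\infty)$, and set
\begin{gather*}
\tau:=\min\{n\ge1:S_n\notin I\},\qquad\chi:=-S_\tau,\\
\tau^*:=\min\{n\ge1:S_n\in I\},\qquad\chi^*:=S_{\tau^*},\\
p_n:=\PP(S_n\in I),\qquad q_n:=\PP(\tau>n),\qquad f_n:=\PP(\tau=n).
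\end{gather*}
By \eqref{delta} the walk oscillates, so $\tau$ and $\tau^*$ are finite a.s. Let $V$ and $H$ be the renewal measures of $\chi$ and $\chi^*$, the zeroth convolution power included. Write $V(x):=V([0,x])$ and $H(x):=H([0,x])$. Recall that $V([y,y+x])\le V(x)$, and that $V(x)/x\to1/\EE\chi\in[0,\infty)$ as $x\to\infty$. Finally, put
\[
\varphi(t):=\EE e^{\ii tX},\qquad\psi(t):=1-\varphi(t),\qquad u(t):=\operatorname{Re}\psi(t).
\]

We use the following classical results. The Wiener--Hopf identities and the duality lemma \cite[Sections XII.2 and XVIII.3]{FE} state that, for $0<z<1$, $\lambda\ge0$ and real $t$,
\begin{gather}
1-\EE z^\tau e^{-\lambda\chi}=\exp\Bigl\{-\sum_{n\ge1}\frac{z^n}n\EE\bigl(e^{\lambda S_n};S_n\notin I\bigr)\Bigr\},\label{WH1}\\
1-z\varphi(t)=\bigl(1-\EE z^\tau e^{-\ii t\chi}\bigr)\bigl(1-\EE z^{\tau^*}e^{\ii t\chi^*}\bigr),\label{WH2}\\
\sum_{n\ge0}\PP(S_n\in dx;\,\tau>n)=H(dx).\label{Dual}
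\end{gather}
Esseen's inequalities (\cite{Ess}; see also \cite[Chapter III]{Pet}) state that, for every random variable $\xi$ with characteristic function $\varphi_\xi$ and every $r>0$,
\begin{equation}\label{Ess}
\frac rC\int_{-1/r}^{1/r}|\varphi_\xi(t)|^2dt\le Q(\xi,r)\le Cr\int_{-1/r}^{1/r}|\varphi_\xi(t)|\,dt
\end{equation}
with an absolute constant $C$. Raikov's inequality (see \cite{Kne}) states that nonempty compact subsets $A,A'$ of the circle $\mathbb R/s\mathbb Z$ satisfy
\begin{equation}\label{Rai}
|A+A'|\ge\min\{s,|A|+|A'|\}.
\end{equation}

\subsection{Basic lemmas}

We begin with a substitute for regular variation of $q_n$. It is phrased in terms of the increasing function $\kappa(\lambda):=1-\EE(1+\lambda)^{-\tau}$, $\lambda>0$.

\begin{lemma}\label{Ltail}
For all $\lambda>0$, $y\ge1$ and $n\ge1$,
\begin{equation}\label{kappa}
\kappa(y\lambda)\le y^{1-\delta}\kappa(\lambda),\qquad\kappa(1/n)\le q_n/\delta .
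\end{equation}
Moreover,
\begin{equation}\label{Potter}
\PP(\tau>x)\le C(n/x)^{1-\delta}q_n\qquad\text{for }0<x\le n.
\end{equation}
In particular, $q_n\ge n^{\delta-1}/C$.
\end{lemma}

\begin{proof}
Let $z=1/(1+\lambda)$ and $z_1=1/(1+y\lambda)$. By \eqref{WH1} and \eqref{delta},
\[
\frac{\kappa(y\lambda)}{\kappa(\lambda)}=\exp\Bigl\{\sum_{n\ge1}\frac{z^n-z_1^n}{n}(1-p_n)\Bigr\}
\le\Bigl(\frac{1-z_1}{1-z}\Bigr)^{1-\delta}\le y^{1-\delta}.
\]
Identity \eqref{WH1} also gives $\sum_{n\ge0}q_nz^n=\exp\{\sum_{n\ge1}p_nz^n/n\}$. Differentiating, we get
\[
nq_n=\sum_{k=1}^np_kq_{n-k}\ge\delta\,\EE\min\{\tau,n\}\ge\delta n\kappa(1/n).
\]
Finally, $(1+1/x)^\tau\ge2$ on $\{\tau>x\}$. Thus $\PP(\tau>x)\le2\kappa(1/x)$, and \eqref{Potter} follows from \eqref{kappa}. The last claim is \eqref{Potter} with $x=1/2$.
\end{proof}

Part (c) of the next lemma expresses the absence of drift. The truncation argument behind it is standard; compare \cite{KM}.

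\begin{lemma}\label{Lchf}
{\rm(a)} We have $|\psi|\le\sqrt{2u}$. If $u(t_i)\le\varepsilon$ for $i=1,\dots,k$, then
\[
u(t_1+\dots+t_k)\le k^2\varepsilon,\qquad\Bigl|\psi(t_1+\dots+t_k)-\sum_{i=1}^k\psi(t_i)\Bigr|\le k^2\varepsilon .
\]

{\rm(b)} There are $t_0\in(0,\pi]$ and $c>0$ such that $u(t)\ge ct^2$ and $1-|\varphi(t)|\ge cu(t)$ for $|t|\le t_0$.

{\rm(c)} For all $R>0$, $|\psi(R)|\le C\max_{0\le t\le R}u(t)$.
\end{lemma}

\begin{proof}
(a) Since $\sqrt{2u(t)}=\|1-e^{\ii tX}\|_{L^2}$, we have $|\psi|\le\sqrt{2u}$, and $\sqrt u$ is even and subadditive. By the Cauchy--Schwarz inequality,
\[
|\psi(s+t)-\psi(s)-\psi(t)|=\bigl|\EE(1-e^{\ii sX})(1-e^{\ii tX})\bigr|\le2\sqrt{u(s)u(t)} .
\]
For $s=t_1+\dots+t_i$ and $t=t_{i+1}$ the right-hand side is at most $2i\varepsilon$. Now sum over $i<k$.

(b) As $X$ is nondegenerate, for small $|t|$ we have
\[
2u(t)\ge2(1-|\varphi(t)|)\ge1-|\varphi(t)|^2=\EE\bigl(1-\cos t(X_1-X_2)\bigr)\ge t^2/C .
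\]
Write $\varphi(t)=|\varphi(t)|e^{\ii\vartheta}$ and $w:=\|e^{\ii tX}-e^{\ii\vartheta}\|_{L^2}=\sqrt{2(1-|\varphi(t)|)}$. Fix $x_0$ with $\PP(|X|\le x_0)\ge1/4$. Taking $L^2$-norms over the event $\{|X|\le x_0\}$ gives $\frac12|1-e^{\ii\vartheta}|\le x_0|t|+w$. Hence $\sqrt{2u(t)}\le3w+2x_0|t|\le Cw$ for small $|t|$.

(c) Put $r=1/R$, $\Pi=\EE\min\{1,X^2/r^2\}$ and $b=\EE(X;|X|\le r)$. Then
\[
|\psi(R)|\le2\Pi+\frac{|b|}r,\qquad
\Pi\le C\,\EE\Bigl(1-\frac{\sin RX}{RX}\Bigr)=\frac CR\int_0^Ru(t)\,dt .
\]
So it suffices to prove $|b|\le4r\Pi/\delta$. If $\Pi>\delta/2$, this follows from $|b|\le r$. Otherwise let $n=\lfloor\delta/(2\Pi)\rfloor\ge\delta/(4\Pi)$. Truncation and Chebyshev's inequality give $\PP(|S_n-nb|\ge r)\le n\Pi\le\delta/2$. In view of \eqref{delta}, this forces $n|b|<r$.
\end{proof}

The numbers $t_0$ and $c$ are fixed from now on, and $r_0:=1/t_0$.

For a nonempty compact set $A\subset[0,s]$ and an integer $k\ge1$ define the compact set
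\[
B(A,s,k):=[0,ks]\cap\{t_1+\dots+t_k+ms:\ t_i\in A,\ m\in\mathbb Z,\ |m|\le k\}.
\]
It consists of all points of $[0,ks]$ that are congruent modulo $s$ to a sum of $k$ elements of $A$. Hence, by \eqref{Rai},
\begin{equation}\label{sumset}
|B(A,s,k)|\ge k\min\{s,k|A|\}.
\end{equation}
We shall apply this to subsets of the level sets
\[
\cU(\varepsilon,R):=\{t\in[0,R]:u(t)\le\varepsilon\},\qquad\varepsilon,R>0 .
\]
The first application is an averaged substitute for the pointwise bound $|\psi|\le Cu$, which we do not have.

\begin{lemma}\label{Lsector}
There is $C_1\ge1$ such that
\begin{equation}\label{dens}
|\psi(s)|\cdot|\cU(\varepsilon,s)|\le C_1\varepsilon s\qquad\text{whenever }s,\varepsilon>0\text{ and }u(s)\le\varepsilon .
\end{equation}
Moreover, for all $R,x>0$,
\begin{equation}\label{sector}
\int_{-R}^R|\psi(t)|e^{-xu(t)}dt\le\frac{CR}{x}.
\end{equation}
\end{lemma}

\begin{proof}
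The set $A=\cU(\varepsilon,s)$ has positive measure. Take $k=\lceil s/|A|\rceil\le2s/|A|$. By \eqref{sumset} the closed set $B(A,s,k)$ is all of $[0,ks]$. Every point of this interval is therefore a sum of at most $2k$ points at which $u\le\varepsilon$, and so $u\le4k^2\varepsilon$ on $[0,ks]$. By parts (a) and (c) of Lemma \ref{Lchf},
\[
k|\psi(s)|\le|\psi(ks)|+k^2\varepsilon\le Ck^2\varepsilon ,
\]
which proves \eqref{dens}.

Now let $s\in\cU(\varepsilon,R)\cap[R/2,R]$. The shift by $-s$ maps $\cU(\varepsilon,R)\cap[s,R]$ into $\cU(4\varepsilon,s)$. Hence $|\cU(\varepsilon,R)|\le2|\cU(4\varepsilon,s)|$, and \eqref{dens} yields $|\psi(s)|\le8C_1\varepsilon R/|\cU(\varepsilon,R)|$. The integral of $|\psi|$ over $\cU(\varepsilon,R)\cap[R/2,R]$ is thus at most $8C_1\varepsilon R$. Replacing $R$ by $2^{-i}R$ and summing over $i\ge0$, we obtain $\int_{\cU(\varepsilon,R)}|\psi|\,dt\le16C_1\varepsilon R$. Consequently,
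\[
\int_0^R|\psi|e^{-xu}dt=\int_0^\infty xe^{-x\varepsilon}\int_{\cU(\varepsilon,R)}|\psi|\,dt\,d\varepsilon\le\frac{16C_1R}{x}.
\]
Since the integrand is even, \eqref{sector} follows.
\end{proof}

The second application compares the concentration of $S_n$ with the tail of $\tau$.

\begin{lemma}\label{Lconc}
Let $J_n:=\int_{-t_0}^{t_0}|\varphi(t)|^ndt$. Then $J_n\le Cq_n$ for all $n\ge1$. If $\EE\chi=\infty$, then $J_n=o(q_n)$.
\end{lemma}

\begin{proof}
Let $\lambda>0$, $z=1/(1+\lambda)$ and $G(dx)=\EE(z^\tau;\chi\in dx)$. Let $\xi$ have the probability distribution $\kappa(\lambda)\sum_{k\ge0}G^{*k}$. This distribution is dominated by $\kappa(\lambda)V$, so $Q(\xi,r)\le\kappa(\lambda)V(r)$. The modulus of the second factor in \eqref{WH2} is smallest at $t=0$. Therefore
\[
|\varphi_\xi(t)|=\frac{1-\EE z^\tau}{|1-\EE z^\tau e^{-\ii t\chi}|}\ge\frac{1-z}{|1-z\varphi(t)|}=\frac{\lambda}{|\lambda+\psi(t)|},
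\]
which is at least $1/2$ when $|\psi(t)|\le\lambda$. The first inequality in \eqref{Ess} now gives
\begin{equation}\label{levelpsi}
\bigl|\{t\in[0,R]:|\psi(t)|\le\lambda\}\bigr|\le C\kappa(\lambda)v(R),\qquad v(R):=RV(1/R),
\end{equation}
for all $\lambda,R>0$. Here $v(R)\le C(1+R)$, and $v(R)\to1/\EE\chi$ as $R\to0$.

We pass from level sets of $|\psi|$ to level sets of $u$. Let $0<\varepsilon\le1$ and $R_\varepsilon=\sqrt{\varepsilon/c}$. By Lemma \ref{Lchf}(b), $\cU(\varepsilon,t_0)\subset[0,R_\varepsilon]$. The part of $\cU(\varepsilon,t_0)$ on which $|\psi|\le\varepsilon$ has measure at most $C\kappa(\varepsilon)v(R_\varepsilon)$. The rest is covered by the compact sets
\[
A_M:=\{t\in\cU(\varepsilon,t_0):M\varepsilon\le|\psi(t)|\le2M\varepsilon\},\qquad M=1,2,4,\dots
\]
Suppose $A_M\ne\emptyset$ and let $s=\max A_M>0$. From $M\varepsilon\le|\psi(s)|\le\sqrt{2\varepsilon}$ we get $MR_\varepsilon\le\sqrt{2/c}$, and from \eqref{dens} we get $M|A_M|\le C_1s$. By \eqref{sumset}, the set $B=B(A_M,s,M)\subset[0,MR_\varepsilon]$ satisfies
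\[
|B|\ge M^2|A_M|/C_1 .
\]
Each point of $B$ is a sum of at most $2M$ points of $A_M\cup(-A_M)$. By Lemma \ref{Lchf}(a), $|\psi|\le8M^2\varepsilon$ on $B$. Hence, by \eqref{levelpsi} and \eqref{kappa},
\[
|A_M|\le CM^{-2}\kappa(8M^2\varepsilon)v(MR_\varepsilon)\le CM^{-2\delta}\kappa(\varepsilon)v(MR_\varepsilon).
\]
Summing over $M$, we see that $w(\varepsilon):=|\cU(\varepsilon,t_0)|/\kappa(\varepsilon)$ is bounded on $(0,1]$. It is also bounded for $\varepsilon>1$, by $t_0/\kappa(1)$. If $\EE\chi=\infty$, dominated convergence in the sum over $M$ shows that $w(\varepsilon)\to0$ as $\varepsilon\to0$.

Finally, by Lemma \ref{Lchf}(b) and \eqref{kappa},
\begin{align*}
J_n\le2\int_0^{t_0}e^{-cnu(t)}dt&=2c\int_0^\infty e^{-cy}|\cU(y/n,t_0)|\,dy\\
&\le Cq_n\int_0^\infty e^{-cy}(1+y)w(y/n)\,dy .
\end{align*}
Both claims follow.
\end{proof}

We record a consequence. Fix any $R\ge t_0$ in the non-lattice case, and let $R=\pi$ in the lattice case. Then $|\varphi(t)|<1$ for $0<|t|\le R$, while $q_n$ decays at most polynomially. So for every bounded measurable function $g$ with $g(t)\to0$ as $t\to0$,
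\begin{equation}\label{small}
\int_{-R}^R|\varphi|^ndt=J_n+o(q_n),\qquad\int_{-R}^R|g|\,|\varphi|^ndt=o(q_n).
\end{equation}

We turn to regularity in time. Fix a symmetric distribution function $\Phi$ whose characteristic function $\omega$ is infinitely differentiable and vanishes outside $[-1,1]$. For $\omega$ one may take the normalized convolution square of a smooth even bump supported in $[-1/2,1/2]$. Put $\Phi_r(y):=\Phi(y/r)$. The density $\Phi'$ is a Schwartz function, so $|\Phi(y)-\mathbf 1_I(y)|\le C/(1+y^2)$. It follows that
\begin{equation}\label{sm1}
\bigl|\EE\Phi_r(\xi-x)-\PP(\xi-x\in I)\bigr|\le CQ(\xi,r)
\end{equation}
for every random variable $\xi$ and all real $x$ and $r>0$. Fourier inversion gives
\begin{equation}\label{sm2}
\Phi_r(y)-\Phi_s(y)=\frac1{2\pi}\int_{-\infty}^\infty e^{\ii ty}\,\frac{\omega(rt)-\omega(st)}{\ii t}\,dt .
\end{equation}
The quantity
\[
\Delta_r(\xi,\xi'):=\sup_x\bigl|\EE\Phi_r(\xi-x)-\EE\Phi_r(\xi'-x)\bigr|
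\]
is a pseudometric on distributions. It is bounded by the total variation distance, and it does not increase when the same independent summand is added to $\xi$ and $\xi'$.

\begin{lemma}\label{Lsmooth}
For all $1\le j\le n$,
\[
\Delta_{r_0}(S_{n+j},S_n)\le C\,\frac jn\log^7\frac{en}j .
\]
\end{lemma}

\begin{proof}
Estimate \eqref{sector} will control each dyadic spatial scale separately. The main work is to show that few scales matter. Put
\[
\eta:=j/n,\qquad L:=\lceil\log_2(1/\eta)\rceil+5,
\]
so that $2^L\ge32/\eta$. We must prove the bound $CL^7\eta$. Since $\Delta_{r_0}\le1$, we may assume that $\eta$ is smaller than a given positive constant.

\emph{Step 1: a distance adapted to $S_n$.} The function $\Lambda(r):=r\int_{-1/r}^{1/r}|\varphi|^ndt$ tends to $2$ as $r\to\infty$. Let $r$ be the first of the numbers $r_0,2r_0,4r_0,\dots$ with $\Lambda(r)\ge\eta$. If $r>r_0$, then by \eqref{Ess},
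\[
Q(S_{n+j},r)\le Q(S_n,r)\le2Q(S_n,r/2)\le C\Lambda(r/2)\le C\eta .
\]
Thus, whether or not $r=r_0$, estimate \eqref{sm1} gives
\begin{equation}\label{st1}
\Delta_{r_0}(S_{n+j},S_n)\le\Delta_r(S_{n+j},S_n)+C\eta .
\end{equation}
Let $\nu$ be the symmetric probability measure on $[-1/r,1/r]$ with density $r|\varphi|^n/\Lambda(r)$. This density is at most $r/\eta$. With $\hat\nu$ the characteristic function of $\nu$, set
\[
\dd(y):=\Bigl(\int|e^{\ii ty}-1|^2\nu(dt)\Bigr)^{1/2}=\bigl(2-2\hat\nu(y)\bigr)^{1/2}.
\]
The function $\dd$ is continuous, even and subadditive, and $\dd(y)\le|y|/r$. Since $e^{cnu}|\varphi|^n\le1$ on $[-t_0,t_0]$, Jensen's inequality yields
\begin{equation}\label{Jensen}
\EE\,\dd^2(X)=2\int u\,d\nu\le\frac2{cn}\log\int e^{cnu}d\nu\le\frac2{cn}\log\frac2\eta\le\frac{CL}n .
\end{equation}

\emph{Step 2: sets of small $\dd$-diameter meet few scales.} For $\Sigma\subset\mathbb R$ and $x\in\mathbb R$ let
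\[
\mathcal I(\Sigma,x):=\{i\in\mathbb Z,\ i\ge0:\ 2^ir\le|y-x|<2^{i+1}r\text{ for some }y\in\Sigma\}.
\]
We claim that
\begin{equation}\label{few}
\#\mathcal I(\Sigma,x)\le4L\qquad\text{if }\dd(y-y')\le\frac1{2L}\text{ for all }y,y'\in\Sigma .
\end{equation}
Suppose not. Then $\mathcal I(\Sigma,x)$ contains indices $i_0<i_1<\dots<i_L$ with gaps at least $4$. Let $y_0,\dots,y_L\in\Sigma$ be corresponding points, and put $z_k=y_k-y_0$ for $1\le k\le L$. We have $\frac78\,2^{i_k}r\le|z_k|\le3\cdot2^{i_k}r$, and so
\[
|z_k|-\sum_{1\le k'<k}|z_{k'}|\ge\Bigl(\frac78-\frac15\Bigr)2^{i_k}r\ge r .
\]
The $2^L$ subset sums of $z_1,\dots,z_L$ are therefore at mutual distances at least $r$. At each of them $\dd\le1/2$. The open intervals of length $r$ centered at these sums are disjoint and lie in $\{\dd\le1\}=\{\hat\nu\ge1/2\}$. By Plancherel's theorem and the bound on the density of $\nu$,
\[
2^Lr\le4\int_{-\infty}^\infty\hat\nu^2(y)\,dy\le\frac{8\pi r}\eta .
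\]
This contradicts $2^L\ge32/\eta$ and proves \eqref{few}.

\emph{Step 3: truncation.} Let $\beta:=1/(16L^2)$. By \eqref{Jensen} there is $C_2\ge1$ such that
\[
\EE\,\dd^2(X)\le\gamma\beta^2,\qquad\text{where }\gamma:=C_2L^5/n .
\]
For small $\eta$ we have $j\gamma=C_2L^5\eta\le1/24$. Then $m:=\lfloor1/(24\gamma)\rfloor$ satisfies $j\le m\le n/2$ and $m\ge1/(48\gamma)$.

Note that $\PP(\dd(X)>\beta)\le\gamma$. Let $Y$ have the law of $X$ conditioned on $\{\dd(X)\le\beta\}$. Let $W$ and $W'$ be independent random walks with steps distributed as $Y$, and put $\widetilde W=W-W'$. For $k\le2m$,
\[
\EE\,\dd^2(\widetilde W_k)=2\int\bigl(1-|\varphi_Y|^{2k}\bigr)d\nu\le2k\,\EE\,\dd^2(Y)\le4k\gamma\beta^2\le\frac{\beta^2}3 ,
\]
and hence $\PP(\dd(\widetilde W_k)>\beta)\le1/3$.

We now use the stopping argument of Ottaviani and Hoffmann-J{\o}rgensen. Let $\sigma$ be the first $k$ with $\dd(\widetilde W_k)>2\beta$. By the Markov property,
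\[
\tfrac23\,\PP(\sigma\le2m)\le\PP\bigl(\dd(\widetilde W_{2m})>\beta\bigr)\le\tfrac13 ,
\]
so $\PP(\sigma\le2m)\le1/2$. Every step of $\widetilde W$ has $\dd\le2\beta$, so $\dd(\widetilde W_\sigma)\le4\beta$. Restart the walk at time $\sigma$ and repeat. If $\dd(\widetilde W_k)>4L\beta$, then at least $L$ such stages have been completed by time $k$. Thus
\[
\PP\bigl(\dd(\widetilde W_k)>4L\beta\bigr)\le2^{-L}\le\eta,\qquad k\le2m .
\]
By Fubini's theorem there are numbers $w_k$ such that
\begin{equation}\label{Sigma}
\PP(W_k\notin\Sigma_k)\le\eta,\qquad\Sigma_k:=\{y:\dd(y-w_k)\le4L\beta\},\qquad k\le2m .
\end{equation}
Since $8L\beta=1/(2L)$, estimate \eqref{few} applies to each $\Sigma_k$.

\emph{Step 4: summation over scales.} The function $\zeta(y):=\Phi(y)-\Phi(y/2)$ satisfies $|\zeta(y)|\le C\min\{|y|,1/|y|\}$. Hence, for all $y$,
\begin{equation}\label{LP}
\Phi_r(y)-\frac12=\sum_{i\ge0}\zeta\Bigl(\frac y{2^ir}\Bigr),\qquad\sum_{i\ge0}\Bigl|\zeta\Bigl(\frac y{2^ir}\Bigr)\Bigr|\le C .
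\end{equation}
Fix $x$ and put
\[
D_i:=\EE\zeta\Bigl(\frac{W_{m+j}-x}{2^ir}\Bigr)-\EE\zeta\Bigl(\frac{W_m-x}{2^ir}\Bigr).
\]
We have $|\varphi_Y-\varphi|\le2\gamma$ and $m\gamma\le1/24$. By Lemma \ref{Lchf}(b), on $[-t_0,t_0]$,
\[
|\varphi_Y|^m\le(1-cu+2\gamma)^m\le2e^{-cmu},\qquad|1-\varphi_Y^j|\le j(|\psi|+2\gamma).
\]
Let $s=2^ir$. The function $(\omega(st)-\omega(2st))/t$ is bounded by $Cs$ and vanishes for $|t|>1/s$. So \eqref{sm2} and \eqref{sector} give
\begin{equation}\label{Di}
|D_i|\le Cjs\int_{-1/s}^{1/s}(|\psi|+2\gamma)e^{-cmu}dt\le Cj\Bigl(\frac1m+\gamma\Bigr)\le CL^5\eta .
\end{equation}

Call $i\ge0$ \emph{active} if it is within distance $L$ of $\{0\}\cup\mathcal I(\Sigma_m,x)\cup\mathcal I(\Sigma_{m+j},x)$. By \eqref{few} there are at most $CL^2$ active indices. Let $y\in\Sigma_m\cup\Sigma_{m+j}$. Then either $|y-x|<r$, or $2^{i'}r\le|y-x|<2^{i'+1}r$ with $i'\in\mathcal I(\Sigma_m,x)\cup\mathcal I(\Sigma_{m+j},x)$. In both cases the bound on $\zeta$ gives
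\[
\sum_{i\text{ not active}}\Bigl|\zeta\Bigl(\frac{y-x}{2^ir}\Bigr)\Bigr|\le C2^{-L}\le C\eta .
\]
Together with \eqref{Sigma} and \eqref{LP}, this shows that the sum of $|D_i|$ over the inactive indices is at most $C\eta$. Using \eqref{Di} for the active ones, we obtain
\begin{equation}\label{st4}
\Delta_r(W_{m+j},W_m)\le CL^7\eta .
\end{equation}

\emph{Step 5: removal of the truncation.} By Markov's inequality, with probability at least $1-2\gamma$ at least $n/2\ge m$ of the steps $X_1,\dots,X_n$ satisfy $\dd(X_k)\le\beta$. Given the set of these indices, the corresponding steps are independent copies of $Y$, independent of the other steps. Thus the law of $S_n$ is within $2\gamma$ in total variation of the law of $W_m+\xi$, for some $\xi$ independent of $W$. Likewise, the law of $S_j$ is within $j\gamma$ of that of $W_j$. Therefore
\[
\Delta_r(S_{n+j},S_n)\le\Delta_r(W_{m+j},W_m)+(j+4)\gamma .
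\]
Combining this with \eqref{st1} and \eqref{st4} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We shall prove that, under \eqref{Spit} and for either choice of $I$,
\begin{equation}\label{goal}
nf_n=(1-\rho)q_n\bigl(\theta_n(O)+o(1)\bigr),\qquad O:=\{x:\ x\notin I,\ x+\chi\in I\}.
\end{equation}
For $I=(0,\infty)$ we have $O=(S_{\tau^-},0]$, so \eqref{goal} and \eqref{tails} give \eqref{main}.

\subsection{Reduction to a neighborhood of the origin}

Split $p_n$ into a smoothed part and a remainder:
\[
p_n=\tilde p_n+e_n,\qquad\tilde p_n:=\EE\Phi_{r_0}(S_n).
\]
By \eqref{sm1}, \eqref{Ess} and Lemma \ref{Lconc},
\begin{equation}\label{en}
|e_n|\le CQ(S_n,r_0)\le CJ_n\le Cq_n .
\end{equation}

\begin{lemma}\label{Lred}
Under \eqref{Bal}, $f_n\le Cq_n/n$ for all $n\ge1$. Under \eqref{Spit},
\begin{equation}\label{red}
nf_n=(1-\rho)q_n+\sum_{j\le n/2}f_j(e_{n-j}-e_n)+o(q_n).
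\end{equation}
\end{lemma}

\begin{proof}
As in \cite{Epp,AD99,VW09}, we differentiate the Wiener--Hopf identity in $z$. Put $f_n(\lambda):=\EE(e^{-\lambda\chi};\tau=n)$ and $a_n(\lambda):=\EE(e^{\lambda S_n};S_n\notin I)$. Then \eqref{WH1} gives
\begin{equation}\label{rec}
nf_n(\lambda)=a_n(\lambda)-\sum_{j=1}^{n-1}f_j(\lambda)a_{n-j}(\lambda).
\end{equation}
For $\lambda=0$ this reads $nf_n=(1-p_n)q_{n-1}+\sum_{j<n}f_j(p_{n-j}-p_n)$, that is,
\begin{equation}\label{rec0}
\begin{split}
nf_n={}&(1-p_n)q_{n-1}+\sum_{j\le n/2}f_j(e_{n-j}-e_n)\\
&+\sum_{j\le n/2}f_j(\tilde p_{n-j}-\tilde p_n)+\sum_{n/2<j<n}f_j(p_{n-j}-p_n).
\end{split}
\end{equation}
By Lemma \ref{Lsmooth}, $|\tilde p_{n-j}-\tilde p_n|\le C(j/n)^{1-\delta/2}$ for $j\le n/2$. Let $0<\varepsilon\le1/2$. Grouping the terms into dyadic blocks and using \eqref{Potter}, we get
\begin{equation}\label{dyad}
\sum_{j\le\varepsilon n}f_j|\tilde p_{n-j}-\tilde p_n|
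\le C\sum_{i\ge0}(2^{-i}\varepsilon)^{1-\delta/2}\,\PP(\tau>2^{-i-1}\varepsilon n)\le C\varepsilon^{\delta/2}q_n .
\end{equation}
With $\varepsilon=1/2$ this bounds the third term on the right of \eqref{rec0} by $Cq_n$. The other three terms obey the same bound, by \eqref{Potter} and \eqref{en}. Hence $f_n\le Cq_n/n$, and in particular $q_{n-1}\sim q_n$.

Now assume \eqref{Spit}. Then $p_n\to\rho$, by \cite{Don95} and because $\PP(S_n=0)\to0$. The bound just proved and \eqref{Potter} give $f_j\le C\varepsilon^{-2}q_n/n$ for $\varepsilon n<j<n$. So the terms with $j>\varepsilon n$ in the second line of \eqref{rec0} contribute at most
\begin{equation}\label{Ces}
C\varepsilon^{-2}\,\frac{q_n}n\sum_{k=1}^n\bigl(|p_k-p_n|+|e_k|+|e_n|\bigr)=o(q_n).
\end{equation}
Since $\varepsilon$ in \eqref{dyad} is arbitrary, \eqref{red} follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1} when $X$ is non-lattice or $\EE\chi=\infty$}

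Here $\theta_n(O)=1$. By \eqref{red} and \eqref{Potter}, it is enough to show that $e_n=o(q_n)$. If $\EE\chi=\infty$, this follows from \eqref{en} and Lemma \ref{Lconc}.

Let $X$ be non-lattice and fix $r\in(0,r_0)$. By \eqref{sm1}, \eqref{Ess}, \eqref{small} and Lemma \ref{Lconc},
\[
|p_n-\EE\Phi_r(S_n)|\le Cr\int_{-1/r}^{1/r}|\varphi|^ndt\le Crq_n+o(q_n),
\]
where $C$ does not depend on $r$. The function $g(t)=(\omega(rt)-\omega(r_0t))/t$ is bounded. It tends to zero at the origin, because $\omega$ is smooth and even. Thus \eqref{sm2} and \eqref{small} give
\[
|\EE\Phi_r(S_n)-\tilde p_n|\le\int_{-1/r}^{1/r}|g|\,|\varphi|^ndt=o(q_n).
\]
Hence $\limsup_{n\to\infty}|e_n|/q_n\le Cr$. Letting $r\to0$ proves \eqref{goal} in this case.

\subsection{Proof of Theorem \ref{T1} when $X$ is lattice and $\EE\chi<\infty$}

Recall that $h=1$, and put
\[
g_n:=\frac1{2\pi}\int_{-\pi}^\pi\varphi^n(t)\,dt,\qquad N_n:=\EE\,\#(\cZ_n\cap O)\le\EE\chi+1 .
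\]
Then $\theta_n(O)=N_n/\EE\chi$. We compute $nf_n$ in two ways in terms of $g_n$, and then eliminate $g_n$.

By \eqref{small} and \eqref{en},
\begin{equation}\label{loc}
|g_n|\le Cq_n,\qquad\max_x\PP(S_n=x)\le Cq_n .
\end{equation}
Fix $j\ge0$ and $K>0$. For $x\in\cZ_{n-j}\cap[-K,K]$, the inversion formula and \eqref{small} give
\[
|\PP(S_{n-j}=x)-g_n|\le\int_{-\pi}^\pi\bigl(K|t|+|1-\varphi^j(t)|\bigr)|\varphi(t)|^{n-j}dt=o(q_n).
\]
Let $\Psi$ be a function with $\sup_x(1+x^2)|\Psi(x)|<\infty$. The last two displays show that, for each fixed $j\ge0$,
\[
\EE\Psi(S_{n-j})=g_n\sum_{x\in\cZ_{n-j}}\Psi(x)+o(q_n).
\]
By \eqref{loc} and \eqref{Potter}, the left-hand side and the main term on the right are $O(q_n)$ uniformly in $j\le n/2$. On the event $\{\tau=j\}$ we have $\cZ_{n-j}=\cZ_n+\chi$. Since $f_j(\lambda)\le f_j$ and $\sum_jf_j=1$, dominated convergence yields, for every fixed $\lambda\ge0$,
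\begin{equation}\label{conv}
\begin{split}
\sum_{j\le n/2}&f_j(\lambda)\EE\Psi(S_{n-j})-\EE\Psi(S_n)\\
&=g_n\,\EE\sum_{x\in\cZ_n}\bigl(e^{-\lambda\chi}\Psi(x+\chi)-\Psi(x)\bigr)+o(q_n).
\end{split}
\end{equation}

\emph{First computation.} Take $\lambda=0$ and $\Psi=\mathbf 1_I-\Phi_{r_0}$, so that $\EE\Psi(S_n)=e_n$. As $t_0\le\pi$, we have $\omega(2\pi kr_0)=0$ for all integers $k\ne0$. The Poisson summation formula gives $\sum_{x\in\cZ_n}\Phi_{r_0}'(x+y)=1$ for all $y$, whence
\[
\sum_{x\in\cZ_n}\bigl(\Phi_{r_0}(x+\chi)-\Phi_{r_0}(x)\bigr)=\chi .
\]
Also $\mathbf 1_I(x+\chi)-\mathbf 1_I(x)=\mathbf 1_O(x)$. So the right-hand side of \eqref{conv} is $g_n(N_n-\EE\chi)+o(q_n)$. Its left-hand side differs from the sum in \eqref{red} by $e_n\PP(\tau>n/2)=o(q_n)$. Therefore
\begin{equation}\label{first}
nf_n=(1-\rho)q_n+g_n(N_n-\EE\chi)+o(q_n).
\end{equation}

\emph{Second computation.} Take $\lambda>0$ and $\Psi(x)=e^{\lambda x}\mathbf 1\{x\notin I\}$. Then $\EE\Psi(S_n)=a_n(\lambda)$ and $e^{-\lambda\chi}\Psi(x+\chi)-\Psi(x)=-e^{\lambda x}\mathbf 1_O(x)$. By Lemma \ref{Lred}, the terms with $j>n/2$ in \eqref{rec} sum to at most $Cq_nn^{-1}\sum_{k\le n}a_k(\lambda)$. This is $o(q_n)$, because $a_k(\lambda)\to0$. So \eqref{rec} and \eqref{conv} give
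\begin{equation}\label{lam}
nf_n(\lambda)=g_nN_n(\lambda)+o(q_n),\qquad N_n(\lambda):=\EE\sum_{x\in\cZ_n\cap O}e^{\lambda x}.
\end{equation}
We want to let $\lambda\to0$. Uniformly in $n$,
\begin{equation}\label{lam1}
0\le N_n-N_n(\lambda)\le\EE\bigl[(\chi+1)(1-e^{-\lambda\chi})\bigr]\to0\quad\text{as }\lambda\to0 .
\end{equation}

For the left-hand side of \eqref{lam} we need a bound on the overshoot. We obtain it by the familiar device of cutting the path into pieces and reversing time on the last one; see \cite[Section 7]{DW}. Let $n\ge3$, $m=\lfloor n/3\rfloor$ and $x\ge0$. On $\{S_n=x,\,\tau>n\}$ we have $\tau>m$ and $S_n-S_{n-k}\le x$ for all $k\le m$. Conditioning on the first $m$ and the last $m$ steps, and applying \eqref{loc} and \eqref{Potter} to the middle block, we get
\[
\PP(S_n=x;\,\tau>n)\le Cq_n\,q_m\,\PP\Bigl(\max_{k\le m}S_k\le x\Bigr).
\]
The first passage time into $(x,\infty)$ is a stopped sum of independent copies of $\tau^*$, and the mean number of terms is $H(x)$. Truncate each term at $m$. Markov's inequality and Wald's identity then give
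\[
\PP\Bigl(\max_{k\le m}S_k\le x\Bigr)\le\frac{H(x)}m\,\EE\min\{\tau^*,m\}.
\]
By \eqref{WH2} with $t=0$,
\[
q_m\,\EE\min\{\tau^*,m\}\le\sum_{k=0}^mq_{m-k}\PP(\tau^*>k)=1 .
\]
Thus $\PP(S_n=x;\,\tau>n)\le CH(x)q_n/n$. For $y\ge0$ it follows that
\begin{align*}
\PP(\tau=n+1;\,\chi>y+1)&\le C\frac{q_n}n\sum_{x\in\cZ_n\cap I}H(x)\PP(X<-x-y-1)\\
&\le C\frac{q_n}n\int_0^\infty H(w)\PP(X<-w-y)\,dw .
\end{align*}
By \eqref{Dual}, $\PP(\chi>s)=\int\PP(X<-x-s)H(dx)$ for $s\ge0$. Integration over $s>y$ shows that the last integral in the display equals $\EE(\chi-y)^+$. Consequently, for $n\ge4$,
\begin{equation}\label{lam2}
0\le nf_n-nf_n(\lambda)\le Cq_n\bigl(\lambda(y+1)+\EE(\chi-y)^+\bigr).
\end{equation}
Combine \eqref{lam}, \eqref{lam1} and \eqref{lam2}, and let first $n\to\infty$, then $\lambda\to0$, then $y\to\infty$. This gives
\begin{equation}\label{second}
nf_n=g_nN_n+o(q_n).
\end{equation}

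Comparison of \eqref{first} and \eqref{second} shows that $g_n\EE\chi=(1-\rho)q_n+o(q_n)$. Inserting this into \eqref{second} proves \eqref{goal}, and with it \eqref{main}.

It remains to decide when $\theta_n^-\to1$. Let $I=(0,\infty)$ and let $-y_n$ be the point of $\cZ_n$ in $(-1,0]$. Then $N_n=\EE\lceil\chi-y_n\rceil$. If $a=0$, then $y_n=0$ and $\chi$ is an integer, so $\theta_n^-=1$. Let $a\ne0$. Whether $a$ is rational or not, $y_n\to0$ along a subsequence. The ceiling function is left-continuous, so $\theta_n^-\to\EE\lceil\chi\rceil/\EE\chi$ along this subsequence. The limit exceeds $1$, because $\chi=-X_1\notin\mathbb Z$ on the event $\{X_1<0\}$. Hence \eqref{main1} fails, and the proof of Theorem \ref{T1} is complete.

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
Applying \eqref{WH1} with both choices of $I$, we find
\[
\sum_{n\ge0}\PP(T^->n)z^n=\Omega(z)\sum_{n\ge0}\PP(\tau^->n)z^n .
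\]
Here $\Omega(1)<\infty$, since $\PP(S_n=0)\le Cn^{-1/2}$. By \eqref{tails} and the Tauberian theorem for power series with monotone coefficients \cite[Section XIII.5]{FE}, $\PP(T^->n)\sim\Omega(1)\PP(\tau^->n)$. The first formula is now \eqref{goal} with $I=[0,\infty)$, for which $O=[S_{T^-},0)$.

The walk $\{-S_n\}$ satisfies \eqref{Spit} with $1-\rho$ in place of $\rho$, and its strict descending ladder epoch is $\tau^+$. For this walk \eqref{goal} becomes
\[
n\PP(\tau^+=n)=\rho\,\PP(\tau^+>n)\bigl(\theta_n((0,S_{\tau^+}])+o(1)\bigr).
\]
The second formula follows from \eqref{tails}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{sm1} with $I=(0,\infty)$, the left-hand side of \eqref{Kol} is at most $\Delta_{r_0}(S_{n+j},S_n)+CQ(S_n,r_0)$. Now use Lemma \ref{Lsmooth} and the inequality $Q(S_n,r_0)\le\lceil r_0\rceil Q(S_n,1)$. The bounds for $\PP(\tau^\pm=n)$ are the first claim of Lemma \ref{Lred}, applied to $\{S_n\}$ with $I=(0,\infty)$ and to $\{-S_n\}$ with $I=[0,\infty)$.
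\end{proof}

\section{Discussion and concluding remarks}\label{Sdisc}

Many walks satisfy \eqref{Spit} without being asymptotically stable. Every nondegenerate symmetric law satisfies it with $\rho=1/2$, however irregular its tails and atoms. For an arbitrary $\rho\in(0,1)$, let $\PP(|X|>x)$ be slowly varying and let $\PP(X>x)\sim\rho\,\PP(|X|>x)$. The step of largest modulus then dominates the sum of the moduli of all the others \cite{Dar}, so $\PP(S_n>0)\to\rho$. Such a law is attracted to no stable law. Since $\EE|S_{\tau^-}|\ge\EE(-X)^+=\infty$, Theorem \ref{T1} gives \eqref{main1}.

Convergence of $\PP(S_n>0)$ entered the proof of \eqref{goal} only in \eqref{Ces} and in the replacement of $1-p_n$ by $1-\rho$. Suppose therefore that \eqref{Bal} holds and that
\[
\frac1n\sum_{k=1}^n\bigl|\PP(S_k>0)-\PP(S_n>0)\bigr|\to0 ,
\]
which does not require $\PP(S_n>0)$ to converge. The same proof then gives
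\[
\PP(\tau^-=n)=\frac{\PP(S_n\le0)\,\PP(\tau^->n)}{n}\bigl(\theta_n^-+o(1)\bigr).
\]

Unlike the method of \cite{VW07}, ours does not describe the typical path on the event $\{\tau^-=n\}$. The power of the logarithm in \eqref{Kol} has not been optimized, and we do not know whether the logarithm can be removed. Finally, \eqref{delta} is used throughout, so nothing is claimed when $\PP(S_n>0)$ tends to $0$ or $1$. For tail asymptotics in that regime within the Cauchy domain of attraction, see \cite{Ber}.

\end{document}
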